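\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathbb{P}}

\begin{document}

\title[Double and reduced points]{Double and reduced points with a prescribed Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlini, Catalisano, Guardo, and Van Tuyl proved that every Hilbert function of a zero-dimensional subscheme of $\pr^2$ is attained by a scheme of double and reduced points, with an explicit number of double points. We give a short, self-contained proof. The scheme is read off from a fixed labelling of the diagram of the Hilbert function, and it is verified by counting zeros on a line. We also give one short proof of their two characterizations of double points on a star configuration, without the theorems of Bertini and Davis. The arguments are valid in every characteristic.
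\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic, and we write $R=k[x_0,x_1,x_2]$. A {\it set of fat points} $Z=m_1P_1+\cdots+m_rP_r$ in $\pr^2$ is the scheme with ideal $I_Z=\bigcap I_{P_i}^{m_i}$, where the $P_i$ are distinct points. Points of multiplicity one and two are called {\it reduced} and {\it double}. The {\it Hilbert function} of $Z$ and its {\it first difference} are
\[
H_Z(s)=\dim_k (R/I_Z)_s \quad\text{and}\quad \Delta H_Z(s)=H_Z(s)-H_Z(s-1).
\]

Call a sequence of positive integers $\Delta H=(h_0,\ldots,h_\sigma)$ {\it valid} if, for some $1\leq\alpha\leq\sigma+1$,
\begin{enumerate}
\item[$(a)$] $h_s=s+1$ for $0\leq s<\alpha$, and
\item[$(b)$] $h_{\alpha-1}\geq h_\alpha\geq\cdots\geq h_\sigma$.
\end{enumerate}
We ignore trailing zeros when comparing sequences. By Geramita, Maroscia, and Roberts \cite{GMR}, the valid sequences are exactly the first differences of Hilbert functions of zero-dimensional subschemes of $\pr^2$, and each one comes from a set of reduced points. Deciding which ones come from sets of double points is much harder; see \cite{CHT,GMS}.

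Carlini, Catalisano, Guardo, and Van Tuyl \cite{CCGV} asked how many double points one can have if reduced points are also allowed. To state their main theorem, put $n_+=\max\{n,0\}$ and, for $1\leq i\leq\alpha$,
\begin{gather*}
h_i^\star=\#\{s \mid h_s\geq i\},\\
u_i=\left\lfloor \frac{(h_i^\star-(i-1))_+}{2}\right\rfloor,\qquad
v_i=\#\{j\mid i<j\leq\alpha \text{ and } h_j^\star\geq i\}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 3.9 and Corollary 3.10]{CCGV}}]\label{main}
Let $\Delta H$ be valid, and let $d=\sum_{i=1}^{\alpha-1}\min\{u_i,v_i\}$. For each integer $0\leq e\leq d$ there is a scheme $Z\subseteq\pr^2$ of $e$ double points and $\sum_s h_s-3e$ reduced points with $\Delta H_Z=\Delta H$.
\end{theorem}

Here $d\geq1$ unless $\alpha=1$. In that case the scheme must lie in a line, so no double point is possible.

The proof in \cite{CCGV}, which is the only earlier proof we know, has four stages. It starts from a $k$-configuration, whose Hilbert function is supplied by Roberts and Roitman \cite{RR}. It then shows that three reduced points can be merged into a double point. Next it iterates this operation in an algorithm, with an induction to control how many reduced points remain on each line. Finally it counts the output. The merging step rests on a theorem of Cooper, Harbourne, and Teitler \cite[Theorem 2.2.2]{CHT}. That theorem is proved by bounding the Hilbert function from both sides with exact sequences of sheaves and showing that the bounds agree. (An elementary derivation of the two bounds, for distinct lines, is recorded at the end of \cite[Section 2.1]{CHT}.)

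Our proof has two steps, and it quotes none of these results. The first is Lemma \ref{rows}, the case of the theorem of \cite{CHT} that is needed. We prove it directly, without bounds: a line splits off in low degrees, and those degrees already account for all of $\deg Z$. Removing one line at a time is the classical method for reduced points on lines (compare \cite{GMR,RR}), and we claim no novelty for the method or for the statement of the lemma. The second step is a labelling of the dots in the diagram of $\Delta H$, by a rule that does not depend on $\Delta H$. It displays $d$ disjoint triples of dots, any selection of which can be realized as double points. This replaces the initial configuration, the merging, and the algorithm. The schemes themselves, with double points at intersections of lines, are those of \cite{CCGV}. The idea of treating a double point numerically as three reduced points is older; see \cite{GMS}.

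Two further theorems of \cite{CCGV} say that a Hilbert function can force double points to lie on a star configuration. Their proofs use Bertini's theorem and a theorem of Davis \cite{D}. In Section \ref{special} we prove both at once (Theorem \ref{star}), by showing that a repeated factor in the form of least degree in the ideal would produce a second generator too early. Section \ref{final} has some comments on the size of $d$.

\section{Preliminaries}

We use one basic fact about a set of fat points $Z=\sum m_iP_i$: the function $H_Z$ is nondecreasing, with eventual value $\deg Z=\sum\binom{m_i+1}{2}$. Indeed, a linear form vanishing at no $P_i$ is a nonzerodivisor on $R/I_Z$, and the eventual value is given by the Chinese remainder theorem.

The {\it diagram} of a valid sequence $\Delta H$ has $h_s$ dots in column $s$, placed in rows $1,\ldots,h_s$. By $(a)$ and $(b)$, row $i$ consists of $h_i^\star$ consecutive dots, beginning in column $i-1$. Thus
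\begin{equation}\label{diagram}
h_s=\#\{i\mid i-1\leq s<i-1+h_i^\star\}.
\end{equation}
Each row begins later and ends no later than the row below it, so $h_1^\star>\cdots>h_\alpha^\star$.

Let $\ell$ be a line with equation $L=0$. We write $\deg(Z\cap\ell)$ for the sum of the multiplicities of the points of $Z$ on $\ell$, and $Z:\ell$ for the result of lowering each of these multiplicities by one. Orders of vanishing add in products, so $LG\in I_Z$ if and only if $G\in I_{Z:\ell}$. Since $\binom{m+1}{2}=m+\binom m2$, we also have $\deg Z=\deg(Z\cap\ell)+\deg(Z:\ell)$.

\begin{definition}[\cite{CHT}]
Given lines $\ell_1,\ldots,\ell_n$, put $Z_0=Z$, $Z_i=Z_{i-1}:\ell_i$, and $d_i=\deg(Z_{i-1}\cap\ell_i)$. If $Z_n=\emptyset$, then $(d_1,\ldots,d_n)$ is a {\it full reduction vector} of $Z$. In this case $\deg Z=\sum d_i$.
\end{definition}

\begin{lemma}\label{rows}
If $Z$ has a full reduction vector with $d_1>\cdots>d_n$, then
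\[
\Delta H_Z(s)=\#\{i\mid i-1\leq s<i-1+d_i\}\quad\text{for all } s.
\]
\end{lemma}

\begin{proof}
Denote the right side by $c(s)$. We use induction on $n$, the case $n=0$ being trivial. Let $0\leq s<d_1$. A form in $(I_Z)_s$ has more than $s$ zeros on $\ell_1$, counted with multiplicity, so it is divisible by the equation $L_1$ of $\ell_1$. Hence $(I_Z)_s=L_1\cdot(I_{Z_1})_{s-1}$, which gives $H_Z(s)=s+1+H_{Z_1}(s-1)$. By induction,
\[
\Delta H_Z(s)=1+\Delta H_{Z_1}(s-1)=c(s)\quad\text{for } 0\leq s<d_1.
\]
For $s\geq d_1$ we have $c(s)=0$, because $i-1+d_i\leq d_1$ for all $i$. Therefore
\[
H_Z(d_1-1)=\sum_s c(s)=\sum_i d_i=\deg Z,
\]
and so $\Delta H_Z(s)=0$ for $s\geq d_1$ as well.
\end{proof}

\section{A labelling that produces the double points}\label{labelling}

Take distinct lines $\ell_1,\ldots,\ell_n$, no three concurrent, and put $P_{i,j}=\ell_i\cap\ell_j$. Call a scheme of double and reduced points {\it adapted} to these lines if each double point is some $2P_{i,j}$ and each reduced point lies on exactly one of the lines. The lines then give a full reduction vector, which by definition is computed as follows:
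\begin{equation}\label{rule}
\begin{array}{l}
\text{a reduced point on $\ell_i$ contributes $1$ to $d_i$;}\\
\text{$2P_{i,j}$, with $i<j$, contributes $2$ to $d_i$ and $1$ to $d_j$.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Label the dots in row $i$ of the diagram, from left to right, with the first $h_i^\star$ terms of the sequence
\[
1,\ 2,\ \ldots,\ i-1,\quad i+1,\ i+1,\quad i+2,\ i+2,\quad\ldots.
\]
Let $i<j\leq\alpha$. If row $i$ has two dots labelled $j$ and row $j$ has a dot labelled $i$, call these three dots the {\it triple} $T_{i,j}$. The row and the label of a dot determine the pair $\{i,j\}$, so distinct triples are disjoint.

The labels that occur twice in row $i$ are $j=i+1,\ldots,i+u_i$. For $j>i$, row $j$ contains the label $i$ exactly when $h_j^\star\geq i$. Since the row lengths decrease, this means $j=i+1,\ldots,i+v_i$. So there are $\sum_i\min\{u_i,v_i\}=d$ triples.

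Choose any $e$ triples, and take $n=\alpha$ lines as above. Let $Z$ consist of the double point $2P_{i,j}$ for each chosen $T_{i,j}$, together with distinct reduced points, one for each remaining dot. The point for a dot in row $i$ is placed on $\ell_i$ and off the other lines. By \eqref{rule}, $d_i$ counts each dot of row $i$ once, so $d_i=h_i^\star$. Lemma \ref{rows} and \eqref{diagram} now give $\Delta H_Z=\Delta H$.
\end{proof}

\begin{example}
For $\Delta H=(1,2,3,4,2)$, which is treated in \cite[Example 3.6]{CCGV}, the labelled diagram is
\[
\begin{array}{c|ccccc}
\text{row }4& & & &1& \\
\text{row }3& & &\mathbf{1}&\mathbf{2}& \\
\text{row }2& &\mathbf{1}&\mathbf{3}&\mathbf{3}&4\\
\text{row }1&\mathbf{2}&\mathbf{2}&\mathbf{3}&\mathbf{3}&4
\end{array}
\]
The bold entries form the triples $T_{1,2}$, $T_{1,3}$, and $T_{2,3}$. Choosing all three gives $2P_{1,2}+2P_{1,3}+2P_{2,3}$, together with one reduced point on each of $\ell_1$, $\ell_2$, and $\ell_4$.
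\end{example}

The companion results of \cite[Section 3]{CCGV} follow quickly. The first is the merging theorem, which was not needed above.

\begin{corollary}[{\cite[Theorem 3.1]{CCGV}}]
Let $Z$ be adapted to $\ell_1,\ldots,\ell_n$, with $d_1>\cdots>d_n$. Suppose that $i<j$ and that $2P_{i,j}$ is not a point of $Z$. Then replacing two reduced points of $Z$ on $\ell_i$ and one on $\ell_j$ by $2P_{i,j}$ does not change $H_Z$.
\end{corollary}

\begin{proof}
By \eqref{rule} the reduction vector is unchanged. Apply Lemma \ref{rows}.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.10 and Theorem 3.11]{CCGV}}]
Let $\Delta H$ be valid, with $\alpha\geq2$.
\begin{enumerate}
\item[$(i)$] We have $1\leq\min\{\lfloor(\sigma+1)/2\rfloor,\alpha-1\}\leq d\leq\binom\alpha2$.
\item[$(ii)$] If $(h_i^\star-(i-1))_+=2v_i$ for $1\leq i<\alpha$, then $\Delta H=\Delta H_Z$ for a set $Z$ of double points.
\end{enumerate}
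\end{corollary}

\begin{proof}
The minimum in $(i)$ is $\min\{u_1,v_1\}$, and there is at most one triple for each pair $i<j$.

In $(ii)$ we have $h_1^\star=2(\alpha-1)$. Hence $h_\alpha^\star\leq\alpha-1$, and the hypothesis holds for $i=\alpha$ too. The labels greater than $i$ in row $i$ are then exactly $i+1,\ldots,i+v_i$, each occurring twice. These are also the rows above row $i$ that contain the label $i$. So every dot lies in a triple, and we take $e=d$.
\end{proof}

\section{Star configurations}\label{special}

The {\it star configuration} of $t+1$ distinct lines, no three concurrent, is the set of their $\binom{t+1}{2}$ points of intersection. In this section we use two classical facts \cite[Sections 5.3 and 5.4]{F}. An irreducible plane curve of degree $n$ has at most $\binom{n-1}{2}$ singular points, and distinct irreducible plane curves of degrees $n$ and $n'$ meet in at most $nn'$ points.

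The cases $|S|=0$ and $|S|=1$ of the next theorem are \cite[Theorems 4.4 and 4.6]{CCGV}, where they are stated for $t\geq3$ in characteristic zero.

\begin{theorem}\label{star}
Let $t\geq2$, let $X\subseteq\pr^2$ be a set of $\binom{t+1}{2}$ points, and let $S$ be empty or a single point outside $X$. Put $Z=2X+S$. Then
\begin{equation}\label{starH}
\Delta H_Z=(1,2,\ldots,t,\underbrace{t+1,\ldots,t+1}_{t},|S|)
\end{equation}
if and only if $X$ is the star configuration of $t+1$ lines whose union contains $S$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Number the lines so that $S\subseteq\ell_1$. By \eqref{rule}, $d_1=2t+|S|$ and $d_i=2t+1-i$ for $2\leq i\leq t+1$. Lemma \ref{rows} gives \eqref{starH}.

$(\Rightarrow)$ By \eqref{starH}, $I_Z$ contains a nonzero form $F$ of degree $t+1$, and $R/I_Z$ and $R/(F)$ have the same Hilbert function up to degree $2t-1$. Hence
\begin{equation}\label{divides}
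\text{$F$ divides every form in $I_Z$ of degree at most $2t-1$.}
\end{equation}
We claim that $F$ is squarefree. Write $F=A^2B$ with $B$ squarefree, and let $a=\deg A$ and $b=\deg B$, so that $2a+b=t+1$. Suppose that $a\geq1$.

Assume first that $b\geq1$. Then $B$ has a nonzero partial derivative $B'$; otherwise $k$ would have characteristic $p>0$ and $B$ would be a $p$-th power. At each point of $X$, either $A$ vanishes or $B$ vanishes to order at least two. So $AB'$ vanishes on $X$. Choose a nonzero linear form $L$ that vanishes on $S$ and does not divide $B$. Then $L(AB')^2$ lies in $I_Z$ and has degree $1+2(t-a)\leq2t-1$. By \eqref{divides}, $B$ divides $L(B')^2$. As $B$ is squarefree and prime to $L$, it divides $B'$, which is impossible for reasons of degree.

Assume next that $b=0$. Then $t+1=2a$, so $a\geq2$ and $|X|=\binom{2a}{2}$, and $A$ vanishes on $X\cup S$. We have
\[
\dim_k (I_X)_{3a-3}-\dim_k (A)_{3a-3}\geq\binom{3a-1}{2}-\binom{2a}{2}-\binom{2a-1}{2}=\binom a2>0.
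\]
So some form $C$ of degree $3a-3$ vanishes on $X$ and is not divisible by $A$. Then $AC$ lies in $I_Z$, has degree $4a-3=2t-1$, and is not divisible by $F$. This contradicts \eqref{divides}, and the claim is proved.

Let $n_1,\ldots,n_r$ be the degrees of the irreducible factors of $F$. Every point of $X$ is a singular point of the reduced curve $F=0$, so
\[
\binom{t+1}{2}\leq\sum_i\binom{n_i-1}{2}+\sum_{i<j}n_in_j=\binom{t+1}{2}-\sum_i(n_i-1).
\]
Thus the curve consists of $t+1$ distinct lines. The $\binom{t+1}{2}$ points of $X$ are among their pairwise intersections, so these intersections are distinct and make up $X$. Finally, $F$ vanishes on $S$.
\end{proof}

For $S=\emptyset$, the implication $(\Leftarrow)$ goes back to \cite{GMS}; see also \cite[Theorem 3.2]{GHM}. The factorization $F=A^2B$ and the count of singular points are standard, and Geramita and H\`a use both in \cite[Proposition 2.2]{GH}. Bocci and Chiantini \cite{BC} characterized star configurations by comparing the initial degrees of $I_X$ and $I_{2X}$, and a short proof of their result is in \cite[Theorem 3.1]{BS}. Those arguments start from information about the Hilbert function of $X$. Theorem \ref{star} assumes none, and the forms $L(AB')^2$ and $AC$ allow us to do without it.

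\section{Final remarks}\label{final}

The labelling also explains the limit $3/4$ found in \cite[Proposition 5.1]{CCGV}. The triple $T_{i,j}$ occupies columns $2j-4$ and $2j-3$ of row $i$, and column $i+j-2\leq 2j-3$ of row $j$. Consider a generic sequence $\Delta H=(1,2,\ldots,m+1,\epsilon)$, where $0\leq\epsilon\leq m+1$. Then $T_{i,j}$ is present if $2j-3\leq m$ and absent if $2j-3>m+1$. Hence
\[
\binom{\lfloor(m+3)/2\rfloor}{2}\leq d\leq\binom{\lfloor(m+4)/2\rfloor}{2}.
\]
So $d\sim m^2/8$ and $\sum h_s\sim m^2/2$ as $m\to\infty$, and $3d/\sum h_s$ tends to $3/4$.

As observed in \cite{CCGV}, $d$ need not be the largest possible number of double points. It need not be the largest even among adapted schemes. For $\Delta H=(1,2,3,4,5)$ we have $d=3$. On the other hand, take $2P_{1,3}+2P_{1,4}+2P_{2,3}+2P_{2,4}$ together with one general reduced point on each of $\ell_1$, $\ell_3$, and $\ell_5$. This scheme has reduction vector $(5,4,3,2,1)$, so by Lemma \ref{rows} it realizes $\Delta H$ with four double points. We do not determine the maximum here.

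\end{document}
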